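\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\newcommand{\vel}{\bm{v}}
\newcommand{\mom}{\bm{m}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\wto}{\rightharpoonup}

\title[A compressible phase-field model with degenerate mobility]{Analysis of a compressible phase-field model for multicomponent fluids with degenerate mobility}
\author{Claude}
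\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze a phase-field model for a compressible mixture of $n\geq2$ viscous fluids. It couples the barotropic Navier--Stokes equations to a Cahn--Hilliard system with cross-diffusion whose mobility degenerates whenever a constituent is absent. We prove that global weak solutions exist in bounded three-dimensional domains for all data of finite energy and all adiabatic exponents $\gamma>3/2$. Vacuum is allowed, and the mixing energy may be of Flory--Huggins or of obstacle type. The result is new already for binary mixtures. Its proof rests on a weighted estimate for the chemical potentials that remains valid in the vacuum, where they are not determined by the mass fractions. This estimate identifies the diffusion fluxes in the whole domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compressible fluids that separate into phases are met in fuel injection, in polymer foaming, and in processes that use supercritical solvents. A phase-field description of such mixtures has to combine (i) the motion of a fluid with variable density, (ii) the capillary forces in the interfacial layers, and (iii) the diffusion of the constituents relative to each other. Since a constituent cannot diffuse where it is absent, the mobility should vanish together with the corresponding mass fraction. For two constituents with mass fractions $c$ and $1-c$, the standard choice is $c(1-c)$.

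In this work, we prove the global existence of weak solutions to a compressible Navier--Stokes Cahn--Hilliard system with such a mobility (Theorem~\ref{thm.ex}). The result covers
\begin{itemize}
\item all adiabatic exponents $\gamma>3/2$ and all data of finite energy, including vacuum,
\item any number of constituents, with a general degenerate mobility matrix,
\item the Flory--Huggins energy and its deep-quench limit, the obstacle potential.
\end{itemize}

Compressible models of this kind go back to Lowengrub and Truskinovsky~\cite{LT98}. In~\cite{AF08}, Abels and Feireisl construct global weak solutions to a variant in which the gradient energy is not weighted by the density. They consider two constituents, a regular potential, and a constant mobility, and build on the theory of Lions and Feireisl~\cite{Lio98,Fei01,FNP01}. Dynamic boundary conditions are added in~\cite{CFMMPP19}. In~\cite{EP24}, a model with friction and mass exchange is studied, and existence is shown for a non-degenerate mobility. The Flory--Huggins potential is treated by Basari\'c and Giorgini~\cite{BG25}, again without degeneracy of the mobility, and in~\cite{LLSW26} for stationary flows. For the related quasi-incompressible model with a singular potential, see~\cite{FFLW26}.

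Degenerate mobilities are better understood when the density plays no role in the chemical potential. Weak solutions are constructed by Elliott and Garcke for the scalar equation~\cite{EG96} and for systems~\cite{EG97}; a singular gradient coefficient is included in~\cite{CGR26}. In~\cite{ADG13}, the equation is coupled to an incompressible flow. Cross-diffusion systems are analyzed in~\cite{EMP21,HJT24}, where the constraint that the fractions sum to one yields a cancellation in the entropy estimate. Recently, Pietschmann, Tretmans, and Zamponi~\cite{PTZ26} studied an incompressible multicomponent flow that models the drying of organic solar cells. They use this cancellation to bound second derivatives by the energy dissipation alone, and they define the fluxes through chemical potentials weighted by the volume fractions.

In summary, the existence results known to us require either a non-degenerate mobility or a chemical potential that does not involve a variable density. The two difficulties reinforce each other. In the compressible model, the chemical potential has the form $\mu=F'(c)-\rho^{-1}\Delta c$. It is therefore not determined by $c$ in the vacuum, and the flux cannot be rewritten in terms of $\Delta c$ as in~\cite{EG96}. For a non-degenerate mobility, $\mu$ is controlled in the vacuum by Poincar\'e's inequality. For a degenerate mobility, this inequality is not available, since the set $\{0<c<1\}$ may have an arbitrary shape and many components.

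We start from the idea of~\cite[Lemma~3.3]{PTZ26}. Combined with an inequality of Bernis type~\cite{Ber96,LV95}, it bounds $\rho^{-1/2}\Delta c$ by a sublinear power of the dissipation at each fixed time (Lemma~\ref{lem.diss}). The main new step is Lemma~\ref{lem.vac}, which bounds $(c_ic_j)^2(\mu_i-\mu_j)$ in $L^2(\Omega)$ with no weight in $\rho$. It allows us to define the fluxes in the spirit of~\cite{PTZ26}. We also give a splitting scheme for which these estimates are rigorous and only one limit has to be taken. We restrict ourselves to constant viscosities and to a pressure that depends on the density only; in these two respects, the model in~\cite{AF08} is more general. Uniqueness is not addressed.

The model is stated in Section~\ref{sec.model}. Section~\ref{sec.analysis} contains the a priori estimates, the weak formulation, and the existence theorem with its proof. The discrete diffusion problem is solved in Appendix~\ref{app.step}, and the compactness of the density is shown in Appendix~\ref{app.aux}.

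\section{The model}\label{sec.model}

\subsection{Notation}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^3$ with outer normal $\nu$, and let $Q_T=\Omega\times(0,T)$. The unknowns are the density $\rho\geq0$, the velocity $\vel$, the chemical potentials $\mu=(\mu_1,\ldots,\mu_n)$, and the mass fractions $c=(c_1,\ldots,c_n)$, which take values in
\[
\Sigma=\Big\{y\in[0,1]^n:\ \sum_{i=1}^ny_i=1\Big\}.
\]
For $i\neq j$, we abbreviate
\[
\sigma_{ij}=c_ic_j,\qquad \mu_{ij}=\mu_i-\mu_j .
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $C_w([0,T];X)$ for the weakly continuous functions with values in $X$. The measures $dx$ and $dt$ are omitted from integrals.

\subsection{Conservation of mass and momentum}
The balance laws in $Q_T$ read
\begin{align}
\pa_t\rho+\Div(\rho\vel)&=0,\label{eq.rho}\\
\pa_t(\rho\vel)+\Div(\rho\vel\otimes\vel)+\nabla\rho^\gamma&=\Div\big(\bS(\vel)-\bK(c)\big),\label{eq.v}\\
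\pa_t(\rho c_i)+\Div(\rho c_i\vel+\bJ_i)&=0,\qquad i=1,\ldots,n,\label{eq.c}
\end{align}
with the viscous and capillary stresses
\[
\bS(\vel)=\eta(\nabla\vel+\nabla\vel^\top)+\lambda\Div\vel\,\bI,\qquad
\bK(c)=\sum_{i=1}^n\kappa_i\Big(\nabla c_i\otimes\nabla c_i-\frac12|\nabla c_i|^2\bI\Big).
\]
Note that $\Div\bK(c)=\sum_i\kappa_i\Delta c_i\nabla c_i$.

\subsection{Free energy density and constitutive equations}
The mixing energy per unit mass is
\[
F(c)=\sum_{i=1}^n\theta_ic_i(\log c_i-1)+\Psi(c),\qquad c\in\Sigma .
\]
Positive $\theta_i$ and a quadratic $\Psi$ give the Flory--Huggins energy, while $\theta_1=\ldots=\theta_n=0$ gives the obstacle potential. Only differences of chemical potentials enter the model:
\begin{align}
\rho\mu_{ij}&=\rho\big(\pa_iF(c)-\pa_jF(c)\big)-\kappa_i\Delta c_i+\kappa_j\Delta c_j,\label{eq.mu}\\
\bJ_i&=-\sum_{j\neq i}b_{ij}(c)\,\sigma_{ij}\nabla\mu_{ij}.\label{eq.J}
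\end{align}
Here $b_{ij}=b_{ji}$. Equivalently, $\bJ=-M(c)\nabla\mu$, where the symmetric mobility matrix has the off-diagonal entries $M_{ij}(c)=-b_{ij}(c)c_ic_j$ and zero row sums. For $\xi\in(\R^3)^n$, we have
\[
M(c)\xi:\xi=\frac12\sum_{i\neq j}b_{ij}(c)\sigma_{ij}|\xi_i-\xi_j|^2 .
\]

\subsection{Boundary and initial conditions}
We impose
\begin{gather}
\vel=0,\qquad\pa_\nu c_i=0,\qquad\bJ_i\cdot\nu=0\qquad\mbox{on }\pa\Omega\times(0,T),\label{bc}\\
\rho(0)=\rho^\ini,\qquad(\rho\vel)(0)=\mom^\ini,\qquad(\rho c)(0)=\rho^\ini c^\ini\qquad\mbox{in }\Omega.\label{ic}
\end{gather}

\section{Analysis}\label{sec.analysis}

\subsection{Preliminary considerations}\ \smallskip

\paragraph{\bf Assumptions.}
The coefficients and the data satisfy
\begin{gather}
\gamma>\tfrac32,\quad\eta>0,\quad2\eta+3\lambda\geq0,\quad\kappa_i>0,\quad\theta_i\geq0,\quad\Psi\in C^2(\R^n),\label{hp.1}\\
b_{ij}\in C^0(\Sigma),\qquad M(y)\xi:\xi\geq b_0\sum_{i\neq j}y_iy_j|\xi_i-\xi_j|^2\quad\forall y\in\Sigma,\ \xi\in(\R^3)^n,\label{hp.2}\\
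0\leq\rho^\ini\in L^\gamma(\Omega),\quad\int_\Omega\rho^\ini>0,\quad\frac{|\mom^\ini|^2}{\rho^\ini}\in L^1(\Omega),\quad c^\ini\in H^1(\Omega;\Sigma),\label{hp.3}
\end{gather}
for some $b_0>0$. As usual, $|\mom|^2/\rho$ equals $0$ if $\rho=0$, $\mom=0$, and $+\infty$ if $\rho=0$, $\mom\neq0$. We fix the exponents
\[
q=\frac{2\gamma}{\gamma+1}\in\Big(\frac65,2\Big),\qquad\beta=\gamma+4 .
\]

\begin{rem}
Assumption \eqref{hp.2} holds for all positive continuous $b_{ij}$. This includes the binary mobility $c(1-c)$ and the slow-mode mobility $b_{ij}(c)=D_iD_j/\sum_kD_kc_k$ with $D_i>0$. We do not require any compatibility between $M$ and $F$.
\end{rem}

\paragraph{\bf Energy balance.}
The total energy is
\[
E(\rho,\m,c)=\int_\Omega\Big(\frac{|\mom|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}+\rho F(c)+\sum_{i=1}^n\frac{\kappa_i}{2}|\nabla c_i|^2\Big),\qquad \mom=\rho\vel,
\]
and $E^\ini$ denotes its value at the initial data. For smooth positive solutions, testing \eqref{eq.v} with $\vel$ and \eqref{eq.c} with $\mu_i$ gives
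\[
\frac{dE}{dt}+\int_\Omega\big(\bS(\vel):\nabla\vel+M(c)\nabla\mu:\nabla\mu\big)=0 .
\]
This identity only serves as motivation; we prove a discrete version below. Recall that $\int_\Omega\bS(\vel):\nabla\vel\geq\eta\|\nabla\vel\|_2^2$ for $\vel\in H^1_0(\Omega)$.\medskip

\paragraph{\bf Two elementary facts.}
Suppose that, for some $K\geq1$,
\begin{equation}\label{rho.K}
\rho\geq0,\qquad\int_\Omega\rho\geq K^{-1},\qquad\|\rho\|_\gamma\leq K .
\end{equation}
By H\"older's inequality, the measure of $\{\rho\geq(2K|\Omega|)^{-1}\}$ is at least $(2K^2)^{-\gamma/(\gamma-1)}$. Hence the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|y\|_{3r/(3-r)}\leq C(K,r)\Big(\|\nabla y\|_r+\int_\Omega\rho|y|\Big),\qquad1\leq r<3 .
\end{equation}
Next, set $a_{ij}=\kappa_i^{-1}\kappa_j^{-1}/\sum_l\kappa_l^{-1}$. A direct computation shows that
\begin{equation}\label{algebra}
w_i=\sum_{j=1}^na_{ij}(\kappa_iw_i-\kappa_jw_j)\qquad\mbox{whenever }\sum_{i=1}^nw_i=0 .
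\end{equation}

\subsection{A priori estimates}\label{ss.apriori}
In this subsection, time is frozen. Let $\rho\in L^\beta(\Omega)$ satisfy \eqref{rho.K}, and let $\vartheta_1,\ldots,\vartheta_n\in[0,K]$. We consider functions with
\begin{gather}
c\in W^{2,\beta}(\Omega;\Sigma),\quad\min_{i}\min_{\overline\Omega}c_i>0,\quad\pa_\nu c=0,\qquad\mu,g\in W^{1,\infty}(\Omega;\R^n),\label{S1}\\
\rho z_{ij}=-\kappa_i\Delta c_i+\kappa_j\Delta c_j,\qquad\mbox{where }z_i=\mu_i-\vartheta_i\log c_i-g_i,\quad z_{ij}=z_i-z_j,\label{S2}\\
\|\nabla c\|_2+\|\nabla g\|_2+\|g\|_\infty\leq K.\label{S3}
\end{gather}
For $\vartheta=\theta$ and $g=\Psi'(c)$, relation \eqref{S2} is \eqref{eq.mu}. Since $\beta>3$, the functions $c$ and $z$ are Lipschitz continuous, which justifies all computations below. We set $w_i=-\Delta c_i$ and
\[
D=1+\sum_{i\neq j}\int_\Omega\sigma_{ij}|\nabla\mu_{ij}|^2,\qquad
W=1+\sum_{i\neq j}\int_\Omega\rho z_{ij}^2,\qquad
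I=1+\sum_{i}\int_\Omega\frac{|\nabla c_i|^2}{c_i}.
\]
The constants $C$ depend only on $K$, $\Omega$, $n$, $\gamma$, and the $\kappa_i$. In particular, they do not depend on a lower bound for $\rho$, $c_i$, or $\vartheta_i$.

\begin{lemma}\label{lem.diss}
Under \eqref{S1}--\eqref{S3}, we have $|w|\leq C\rho\sum_{i\neq j}|z_{ij}|$ and
\[
W\leq CD^{2/3},\qquad I+\|c\|_{W^{2,q}(\Omega)}+\sum_{i=1}^n\Big\|\frac{|\nabla c_i|^2}{c_i}\Big\|_q\leq CD^{1/3}.
\]
\end{lemma}

\begin{proof}
Since $\sum_iw_i=0$, relations \eqref{algebra} and \eqref{S2} give $w_i=\rho\sum_ja_{ij}z_{ij}$. This proves the pointwise bound. Moreover, an integration by parts yields
\begin{equation}\label{test.z}
\frac12\sum_{i\neq j}a_{ij}\int_\Omega\rho z_{ij}^2=\sum_i\int_\Omega w_iz_i
=\sum_i\int_\Omega\Big(\nabla c_i\cdot\nabla\mu_i-\vartheta_i\frac{|\nabla c_i|^2}{c_i}-\nabla c_i\cdot\nabla g_i\Big).
\end{equation}
As the mass fractions sum to one, only differences of the $\mu_i$ appear on the right-hand side:
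\[
\sum_i\nabla c_i\cdot\nabla\mu_i=\frac12\sum_{i\neq j}(c_j\nabla c_i-c_i\nabla c_j)\cdot\nabla\mu_{ij}.
\]
Each of these currents carries the weight that occurs in $D$, because
\begin{equation}\label{current}
|c_j\nabla c_i-c_i\nabla c_j|\leq\sqrt{\sigma_{ij}}\Big(\frac{|\nabla c_i|}{\sqrt{c_i}}+\frac{|\nabla c_j|}{\sqrt{c_j}}\Big).
\end{equation}
We drop the term with $\vartheta_i$ in \eqref{test.z} and obtain
\begin{equation}\label{W.DI}
W\leq C(DI)^{1/2}.
\end{equation}

H\"older's inequality gives $\|w\|_q\leq C\|\rho\|_\gamma^{1/2}W^{1/2}$. By elliptic regularity, $\|c\|_{W^{2,q}(\Omega)}\leq CW^{1/2}$. The field $c_i^{1-q}|\nabla c_i|^{2q-2}\nabla c_i$ belongs to $W^{1,\beta}(\Omega)$ and is tangent to $\pa\Omega$. Integrating its divergence, we find
\[
(q-1)\int_\Omega\Big(\frac{|\nabla c_i|^2}{c_i}\Big)^q\leq C\int_\Omega\Big(\frac{|\nabla c_i|^2}{c_i}\Big)^{q-1}|\nabla^2c_i| .
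\]
Therefore $\||\nabla c_i|^2/c_i\|_q\leq C\|\nabla^2c_i\|_q\leq CW^{1/2}$, and in particular $I\leq CW^{1/2}$. Now \eqref{W.DI} becomes $W\leq CD^{1/2}W^{1/4}$, and all claims follow.
\end{proof}

The bound on $W$ says nothing about $\mu$ in the vacuum. The next lemma closes this gap.

\begin{lemma}\label{lem.vac}
Under \eqref{S1}--\eqref{S3}, we have for all $i\neq j$
\[
\int_\Omega|z_{ij}|\,|\nabla\sigma_{ij}|^2+\|\sigma_{ij}^2\mu_{ij}\|_2\leq CD^{2/3}.
\]
\end{lemma}

\begin{proof}
Write $z=z_{ij}$ and $\sigma=\sigma_{ij}$. The definition of $z$ and Lemma~\ref{lem.diss} give
\begin{equation}\label{vac.0}
\|\sqrt\sigma\nabla z\|_2\leq C(D+I)^{1/2}\leq CD^{1/2},\qquad\int_\Omega|z||w|\leq CW\leq CD^{2/3}.
\end{equation}
We introduce the total fraction of the two constituents and their ratio,
\[
s=c_i+c_j,\qquad r=\frac{c_i}{s},\qquad\chi=r(1-r),
\]
so that $s,r,\chi\in(0,1]$ and $\sigma=s^2\chi$. Since $s^2\nabla r=c_j\nabla c_i-c_i\nabla c_j$, they satisfy
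\begin{equation}\label{vac.eq}
-\Div(s^2\nabla r)=c_jw_i-c_iw_j,\qquad-\Delta s=w_i+w_j,
\end{equation}
with homogeneous Neumann conditions.

We test the first equation with $r|z|$. By \eqref{current} and \eqref{vac.0},
\begin{equation}\label{vac.1}
\begin{aligned}
\int_\Omega|z|s^2|\nabla r|^2&=\int_\Omega r|z|(c_jw_i-c_iw_j)-\int_\Omega r\,\nabla|z|\cdot(c_j\nabla c_i-c_i\nabla c_j)\\
&\leq CD^{2/3}+CD^{1/2}I^{1/2}\leq CD^{2/3}.
\end{aligned}
\end{equation}
Testing the second equation with $s\chi^2|z|$ leads to
\[
\int_\Omega|z|\chi^2|\nabla s|^2=\int_\Omega s\chi^2|z|(w_i+w_j)-\int_\Omega s\chi^2\,\nabla|z|\cdot\nabla s-2\int_\Omega|z|s\chi(1-2r)\nabla r\cdot\nabla s .
\]
Since $s\chi^2\leq\sqrt\sigma$, the first two terms on the right-hand side are bounded by $CD^{2/3}$, thanks to \eqref{vac.0} and \eqref{S3}. The third one is at most
\[
\frac12\int_\Omega|z|\chi^2|\nabla s|^2+2\int_\Omega|z|s^2|\nabla r|^2 .
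\]
Hence $\int_\Omega|z|\chi^2|\nabla s|^2\leq CD^{2/3}$ by \eqref{vac.1}. As $|\nabla\sigma|\leq2\chi|\nabla s|+s|\nabla r|$, we conclude that
\begin{equation}\label{vac.2}
\int_\Omega|z||\nabla\sigma|^2\leq CD^{2/3}.
\end{equation}

Now let $y=\sigma^2z$. Then
\[
|\nabla y|\leq\sqrt\sigma|\nabla z|+2\big(|z||\nabla\sigma|^2\big)^{1/2}|y|^{1/2},\qquad\int_\Omega\rho|y|\leq CW^{1/2}.
\]
We apply \eqref{poinc} with exponent $6/5$ and use H\"older's inequality with $\frac56=\frac12+\frac13$. By \eqref{vac.0} and \eqref{vac.2},
\[
\|y\|_2\leq C\big(D^{1/2}+D^{1/3}\|y\|_{3/2}^{1/2}+D^{1/3}\big).
\]
Young's inequality gives $\|y\|_2\leq CD^{2/3}$. Finally, $\sigma^2(\mu_{ij}-z)$ is bounded pointwise by a constant.
\end{proof}

\begin{rem}
The cancellation following \eqref{test.z} is the one used in \cite{EMP21,HJT24,PTZ26}. The first equation in \eqref{vac.eq} contains no term quadratic in $\nabla c$; the same device gives the conservation laws for maps into spheres~\cite{Sha88}. It is essential that the exponent $2/3$ is less than one. Since $D$ is only integrable in time, a bound linear in $D$ would not give weak compactness.
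\end{rem}

\subsection{Weak formulation of the system}
We call $(\rho,\vel)$ a \emph{renormalized solution} of \eqref{eq.rho} if, after extension by zero, it satisfies \eqref{eq.rho} and
\begin{equation}\label{renorm}
\pa_tB(\rho)+\Div(B(\rho)\vel)+\big(\rho B'(\rho)-B(\rho)\big)\Div\vel=0
\end{equation}
in $\mathcal D'(\R^3\times(0,T))$ for all $B\in C^1([0,\infty))$ such that $B'$ has compact support.

\begin{defn}[Weak solution]\label{def.weak}
A measurable function $(\rho,\vel,c,\mu):Q_T\to[0,\infty)\times\R^3\times\Sigma\times\R^n$ is a \emph{weak solution} to \eqref{eq.rho}--\eqref{ic} if
\begin{gather*}
\rho,\ \rho c\in C_w([0,T];L^\gamma(\Omega)),\qquad\rho\vel\in C_w([0,T];L^q(\Omega)),\qquad\vel\in L^2(0,T;H_0^1(\Omega)),\\
c\in L^\infty(0,T;H^1(\Omega))\cap L^3(0,T;W^{2,q}(\Omega)),\qquad\sqrt{c_i}\in L^6(0,T;W^{1,2q}(\Omega)),\\
\Delta c=\sqrt\rho\,h\ \mbox{ with }h\in L^3(0,T;L^2(\Omega)),\qquad\sigma_{ij}^2\mu_{ij}\in L^{3/2}(0,T;L^2(\Omega)),
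\end{gather*}
and the following statements hold.
\begin{enumerate}
\item \emph{Mass and momentum:} $(\rho,\vel)$ is a renormalized solution of \eqref{eq.rho}, and \eqref{eq.v} holds in $\mathcal D'(Q_T)$.
\item \emph{Equations for the constituents:} for all $\psi\in C^1(\overline\Omega)$, $t\in[0,T]$, and $i=1,\ldots,n$,
\begin{equation}\label{weak.c}
\int_\Omega(\rho c_i)(t)\psi-\int_\Omega\rho^\ini c_i^\ini\psi=\int_0^t\!\!\int_\Omega(\rho c_i\vel+\bJ_i)\cdot\nabla\psi .
\end{equation}
\item \emph{Diffusion fluxes:} $\bJ_i=-\sum_{j\neq i}b_{ij}(c)\sigma_{ij}G_{ij}$, where $\sqrt{\sigma_{ij}}G_{ij}\in L^2(Q_T;\R^3)$ and
\begin{equation}\label{weak.G}
\sigma_{ij}^3G_{ij}=\nabla(\sigma_{ij}^3\mu_{ij})-3\sigma_{ij}^2\mu_{ij}\nabla\sigma_{ij}\qquad\mbox{in }\mathcal D'(Q_T).
\end{equation}
\item \emph{Chemical potentials:} \eqref{eq.mu} holds a.e.\ in $\{\sigma_{ij}>0\}$, and $\pa_\nu c=0$ in the sense of traces.
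\item \emph{Energy inequality:} for a.e.\ $t\in(0,T)$,
\begin{equation}\label{weak.E}
E(\rho,\rho\vel,c)(t)+\int_0^t\!\!\int_\Omega\Big(\bS(\vel):\nabla\vel+\frac12\sum_{i\neq j}b_{ij}(c)\sigma_{ij}|G_{ij}|^2\Big)\leq E^\ini .
\end{equation}
\item \emph{Initial conditions:} \eqref{ic} holds.
\end{enumerate}
\end{defn}

\begin{rem}
Identity \eqref{weak.G} determines $G_{ij}$ on $\{\sigma_{ij}>0\}$, so the fluxes are determined by $c$ and $\mu$ in all of $Q_T$, vacuum included. On an open set where $\sigma_{ij}$ is bounded away from zero, $G_{ij}$ is the weak gradient of $\mu_{ij}$. In the obstacle case, no Lagrange multiplier appears, because \eqref{eq.mu} is imposed only where both constituents are present.
\end{rem}

\subsection{Existence of weak solutions}

\begin{theo}[Global existence]\label{thm.ex}
Let $n\geq2$ and $T>0$, and assume \eqref{hp.1}--\eqref{hp.3}. Then problem \eqref{eq.rho}--\eqref{ic} has a weak solution in the sense of Definition~\ref{def.weak}.
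\end{theo}

The proof alternates between a flow step with a frozen force and an implicit diffusion step. For the flow step, we use the following known result. For $0<\eps\leq1$, set
\[
P_\eps(\rho)=\rho^\gamma+\eps\rho^\beta,\qquad
\mathcal H_\eps(\rho,\mom)=\int_\Omega\Big(\frac{|\mom|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}+\frac{\eps\rho^\beta}{\beta-1}\Big).
\]

\begin{theo}[Lions, Feireisl; see {\cite{FNP01,Fei02} and \cite[Chapter~7]{Fei04}}]\label{thm.NS}
Let $\bm f\in L^\infty(\Omega;\R^3)$, $\rho_0\geq0$, $\mathcal H_\eps(\rho_0,\mom_0)<\infty$, and $t_0<t_1$. There exist
\[
0\leq\rho\in C_w([t_0,t_1];L^\beta(\Omega))\cap C^0([t_0,t_1];L^1(\Omega)),\qquad\vel\in L^2(t_0,t_1;H^1_0(\Omega)),
\]
with $\rho\vel\in C_w([t_0,t_1];L^{2\beta/(\beta+1)}(\Omega))$ and $(\rho,\rho\vel)(t_0)=(\rho_0,\mom_0)$, such that $(\rho,\vel)$ is a renormalized solution of \eqref{eq.rho},
\[
\pa_t(\rho\vel)+\Div(\rho\vel\otimes\vel)+\nabla P_\eps(\rho)=\Div\bS(\vel)+\rho\bm f
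\]
holds in the sense of distributions, and
\begin{equation}\label{NS.energy}
\mathcal H_\eps(\rho,\rho\vel)(t)+\int_{t_0}^t\!\int_\Omega\bS(\vel):\nabla\vel\leq\mathcal H_\eps(\rho_0,\mom_0)+\int_{t_0}^t\!\int_\Omega\rho\vel\cdot\bm f
\end{equation}
for a.e.\ $t\in(t_0,t_1)$.
\end{theo}

Since $\mathcal H_\eps$ is weakly lower semicontinuous, \eqref{NS.energy} holds in fact for every $t\in[t_0,t_1]$. The solution can therefore be restarted at $t_1$.\medskip

\paragraph{\bf Approximate problem.}
Let $F_\eps$ be the function $F$ with $\theta_i$ replaced by $\theta_i^\eps=\theta_i+\eps$, and let
\[
\mathcal F_\eps(\rho,c)=\int_\Omega\Big(\rho F_\eps(c)+\sum_i\frac{\kappa_i}{2}|\nabla c_i|^2\Big),\qquad L=1+\max_\Sigma|\Psi''| .
\]
We denote by $V_\eps$ the space of $\R^n$-valued polynomials of degree at most $1/\eps$. In the diffusion step, only the chemical potentials are discretized in space, and $\Psi$ is treated by convex splitting~\cite{Eyr98}. As in the boundedness-by-entropy method~\cite{Jue15}, the chemical potentials are the primary unknowns.

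\begin{prop}[Diffusion step]\label{prop.step}
Let $\tau\geq0$, $0\leq\rho\in L^\beta(\Omega)$ with $\int_\Omega\rho>0$, $\bm j\in L^1(\Omega;\R^3)$, $c^-\in W^{1,\infty}(\Omega;\Sigma)$, and $\mu^-\in V_\eps$. There exist $c$ and $\mu\in V_\eps$ that satisfy \eqref{S1}--\eqref{S2} with
\[
\vartheta=\theta^\eps,\qquad g=\Psi'(c^-)+L(c-c^-),
\]
as well as
\begin{equation}\label{step}
\int_\Omega\big(\rho(c-c^-)+\eps(\mu-\mu^-)+\tau(\bm j\cdot\nabla)c^-\big)\cdot\psi+\tau\int_\Omega M(c)\nabla\mu:\nabla\psi=0\qquad\forall\psi\in V_\eps .
\end{equation}
Moreover, $\max_i\|\log c_i\|_\infty+\|c\|_{W^{2,\beta}(\Omega)}$ is bounded in terms of $\eps$ and of upper bounds for $\|\mu\|_\infty$ and $\|\rho\|_\beta$.
\end{prop}

The proof is given in Appendix~\ref{app.step}. We regularize the data by
\[
\rho^0=\min\{\rho^\ini,\eps^{-1/(2\beta)}\},\qquad\mom^0=\frac{\rho^0}{\rho^\ini}\,\mom^\ini,\qquad c^{-1}=e^{\eps\Delta}c^\ini,\qquad\mu^{-1}=0,
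\]
where $e^{\eps\Delta}$ is the Neumann heat semigroup and $\mom^0=0$ on $\{\rho^\ini=0\}$. Then $c^{-1}\in W^{1,\infty}(\Omega;\Sigma)$. As $\eps\to0$, we have $\rho^0\to\rho^\ini$ in $L^\gamma(\Omega)$, $\mom^0\to\mom^\ini$ in $L^q(\Omega)$, $c^{-1}\to c^\ini$ in $H^1(\Omega)$, and
\[
E_\eps^\ini:=\mathcal H_\eps(\rho^0,\mom^0)+\mathcal F_\eps(\rho^0,c^{-1})\to E^\ini .
\]

Let $\tau=T/N\leq1$ and $t_k=k\tau$; the integer $N$ will be chosen depending on $\eps$. We obtain $(c^0,\mu^0)$ from Proposition~\ref{prop.step} with time step $0$ and $(\rho,c^-,\mu^-)=(\rho^0,c^{-1},\mu^{-1})$. We write $g^k$, $z^k$ for the functions $g$, $z$ that belong to $(c^k,\mu^k)$, and set
\[
\bm f^k=\sum_iz_i^k\nabla c_i^k,\qquad\bJ^k=-M(c^k)\nabla\mu^k .
\]
For $k=1,\ldots,N$, we proceed as follows.
\begin{enumerate}
\item[(a)] On $[t_{k-1},t_k]$, let $(\rho_\eps,\vel_\eps)$ be given by Theorem~\ref{thm.NS} with data $(\rho^{k-1},\mom^{k-1})$ and force $\bm f^{k-1}$. Set
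\[
(\rho^k,\mom^k)=(\rho_\eps,\rho_\eps\vel_\eps)(t_k),\qquad\bm j^k=\frac1\tau\int_{t_{k-1}}^{t_k}\rho_\eps\vel_\eps .
\]
\item[(b)] Let $(c^k,\mu^k)$ be given by Proposition~\ref{prop.step} with $(\rho,\bm j,c^-,\mu^-)=(\rho^k,\bm j^k,c^{k-1},\mu^{k-1})$.
\end{enumerate}
The total mass is conserved. The continuity equation gives, for $t\in[t_{k-1},t_k]$,
\begin{equation}\label{disc.cont}
\int_\Omega(\rho_\eps(t)-\rho^{k-1})\varphi=\int_{t_{k-1}}^t\!\int_\Omega\rho_\eps\vel_\eps\cdot\nabla\varphi\qquad\forall\varphi\in W^{1,3}(\Omega).
\end{equation}
Moreover, \eqref{S2} and $\sum_i\nabla c_i^k=0$ imply
\begin{equation}\label{force}
\rho^k\bm f^k=-\sum_i\kappa_i\Delta c_i^k\nabla c_i^k=-\Div\bK(c^k).
\end{equation}

\paragraph{\bf Approximate energy balance.}
Let $\delta c^k=c^k-c^{k-1}$, $\delta\mu^k=\mu^k-\mu^{k-1}$, and
\begin{align*}
\mathcal E^k&=\mathcal H_\eps(\rho^k,\mom^k)+\mathcal F_\eps(\rho^k,c^k)+\frac\eps2\|\mu^k\|_2^2,\qquad
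\mathcal D^k=\int_\Omega M(c^k)\nabla\mu^k:\nabla\mu^k,\\
\mathcal N^k&=\frac\eps2\|\delta\mu^k\|_2^2+\sum_i\frac{\kappa_i}2\|\nabla\delta c_i^k\|_2^2+\frac L2\int_\Omega\rho^k|\delta c^k|^2 .
\end{align*}
We use \eqref{S2}, the identity $\sum_i\delta c_i^k=0$, the convexity of $s\log s$, and the inequality
\[
g^k\cdot\delta c^k\geq\Psi(c^k)-\Psi(c^{k-1})+\frac L2|\delta c^k|^2 .
\]
They yield, for every $k\geq0$,
\begin{equation}\label{convex}
\int_\Omega(\rho^k\delta c^k+\eps\,\delta\mu^k)\cdot\mu^k\geq\mathcal F_\eps(\rho^k,c^k)-\mathcal F_\eps(\rho^k,c^{k-1})+\frac\eps2\big(\|\mu^k\|_2^2-\|\mu^{k-1}\|_2^2\big)+\mathcal N^k .
\end{equation}
For $k=0$, the left-hand side vanishes by \eqref{step}, so that $\mathcal E^0+\mathcal N^0\leq E_\eps^\ini$. For $k\geq1$, we choose $\psi=\mu^k$ in \eqref{step} and $\varphi=F_\eps(c^{k-1})$ in \eqref{disc.cont}, and we add \eqref{NS.energy}. Together with \eqref{convex}, this gives
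\begin{equation}\label{one.step}
\mathcal E^k+\mathcal N^k+\tau\mathcal D^k+\int_{t_{k-1}}^{t_k}\!\int_\Omega\bS(\vel_\eps):\nabla\vel_\eps\leq\mathcal E^{k-1}-\tau\sum_i\int_\Omega e_i^k\,\bm j^k\cdot\nabla c_i^{k-1},
\end{equation}
where
\[
e^k=\mu^k-F_\eps'(c^{k-1})-z^{k-1}=\delta\mu^k+g^{k-1}-\Psi'(c^{k-1}),\qquad|e^k|\leq|\delta\mu^k|+2L|\delta c^{k-1}| .
\]

We claim that $\mathcal E^k\leq E_\eps^\ini+1$ for all $k$ if $\tau$ is small. Assume this bound for the indices $0,\ldots,k-1$, and let $C_\eps$ denote constants that are independent of $\tau$ and $k$. Since $V_\eps$ has finite dimension, Proposition~\ref{prop.step} shows that
\begin{equation}\label{Ceps}
\|\rho^l\|_\beta+\|\mu^l\|_{W^{1,\infty}(\Omega)}+\|c^l\|_{W^{2,\beta}(\Omega)}+\|z^l\|_{W^{1,\infty}(\Omega)}+\|\bm f^l\|_{W^{1,\beta}(\Omega)}\leq C_\eps
\end{equation}
for $l\leq k-1$. In particular, $\|\bm f^{k-1}\|_\infty\leq C_\eps$. By \eqref{NS.energy} and Gronwall's lemma, $\mathcal H_\eps\leq C_\eps$ on $[t_{k-1},t_k]$, and therefore
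\begin{equation}\label{mom.eps}
\|\rho_\eps\vel_\eps\|_{3/2}\leq\|\rho_\eps\|_3^{1/2}\|\sqrt{\rho_\eps}\vel_\eps\|_2\leq C_\eps\qquad\mbox{on }[t_{k-1},t_k].
\end{equation}
Inequality \eqref{poinc} gives $\|e^k\|_3\leq C_\eps(\mathcal N^k+\mathcal N^{k-1})^{1/2}$. Hence the last term in \eqref{one.step} is at most $\frac14(\mathcal N^k+\mathcal N^{k-1})+C_\eps\tau^2$. Summation leads to
\begin{equation}\label{sum.step}
\mathcal E^k+\frac12\sum_{l=0}^k\mathcal N^l+\tau\sum_{l=1}^k\mathcal D^l+\int_0^{t_k}\!\!\int_\Omega\bS(\vel_\eps):\nabla\vel_\eps\leq E_\eps^\ini+C_\eps T\tau .
\end{equation}
For $C_\eps T\tau\leq1$, this closes the induction. Thus \eqref{Ceps}--\eqref{sum.step} hold for all indices.\medskip

\paragraph{\bf Estimates uniform in $\eps$.}
For $t\in[t_k,t_{k+1})$, define
\[
(\bar\rho_\eps,c_\eps,\mu_\eps,g_\eps,z_\eps,\bJ_\eps,\bm f_\eps)(t)=(\rho^k,c^k,\mu^k,g^k,z^k,\bJ^k,\bm f^k).
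\]
By \eqref{disc.cont}, \eqref{Ceps}, and \eqref{mom.eps}, we have for all $\bm\varphi\in W_0^{1,3}(\Omega;\R^3)$
\[
\Big|\int_\Omega(\rho_\eps-\bar\rho_\eps)\bm f_\eps\cdot\bm\varphi\Big|\leq C_\eps\tau\|\nabla(\bm f_\eps\cdot\bm\varphi)\|_3\leq C_\eps\tau\|\nabla\bm\varphi\|_3 .
\]
Thus $(\rho_\eps-\bar\rho_\eps)\bm f_\eps=-\Div\mathbb R_\eps$ with $\|\mathbb R_\eps\|_{L^\infty(0,T;L^{3/2}(\Omega))}\leq C_\eps\tau$. In view of \eqref{force}, the momentum equation becomes
\begin{equation}\label{app.v}
\pa_t(\rho_\eps\vel_\eps)+\Div\big(\rho_\eps\vel_\eps\otimes\vel_\eps-\bS(\vel_\eps)+\bL_\eps\big)+\nabla P_\eps(\rho_\eps)=0,\qquad\bL_\eps=\bK(c_\eps)+\mathbb R_\eps .
\end{equation}
Both $\tau\mathcal D^0$ and the work of the force during one time step are bounded by $C_\eps\tau$. We can therefore fix $\tau=\tau(\eps)\leq\eps$ so small that $\|\mathbb R_\eps\|_{L^\infty(0,T;L^{3/2}(\Omega))}\leq\eps$ and, by \eqref{sum.step} and \eqref{NS.energy},
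\begin{multline}\label{app.E}
\Big(\mathcal H_\eps(\rho_\eps,\rho_\eps\vel_\eps)+\mathcal F_\eps(\bar\rho_\eps,c_\eps)+\frac\eps2\|\mu_\eps\|_2^2\Big)(t)\\
+\int_0^t\!\!\int_\Omega\big(\bS(\vel_\eps):\nabla\vel_\eps+M(c_\eps)\nabla\mu_\eps:\nabla\mu_\eps\big)\leq E_\eps^\ini+\eps
\end{multline}
for all $t\in[0,T)$. From now on, $C$ is independent of $\eps$.

The functional $\mathcal F_\eps$ is bounded from below, because the mass is bounded. Hence \eqref{app.E} shows that \eqref{rho.K} and \eqref{S3} hold for $(\bar\rho_\eps,c_\eps,g_\eps)(t)$, with $K$ independent of $t$ and $\eps$. By \eqref{hp.2}, the corresponding quantity $D$ is bounded in $L^1(0,T)$. We write $\sigma_{\eps,ij}=c_{\eps,i}c_{\eps,j}$. Lemmas~\ref{lem.diss} and~\ref{lem.vac} yield
\begin{gather}
\|c_\eps\|_{L^\infty(0,T;H^1(\Omega))}+\|c_\eps\|_{L^3(0,T;W^{2,q}(\Omega))}+\|\nabla\sqrt{c_{\eps,i}}\|_{L^6(0,T;L^{2q}(\Omega))}\leq C,\label{est.c}\\
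\Delta c_\eps=\sqrt{\bar\rho_\eps}\,h_\eps\quad\mbox{with}\quad\|h_\eps\|_{L^3(0,T;L^2(\Omega))}\leq C,\label{est.h}\\
\|\sigma_{\eps,ij}^2\mu_{\eps,ij}\|_{L^{3/2}(0,T;L^2(\Omega))}+\|\sqrt{\sigma_{\eps,ij}}\nabla\mu_{\eps,ij}\|_{L^2(Q_T)}+\|\bJ_\eps\|_{L^2(Q_T)}\leq C.\label{est.mu}
\end{gather}
Furthermore, \eqref{sum.step} and \eqref{poinc} give $\sum_k\|\delta c^k\|_2^2\leq C$, whence
\begin{equation}\label{est.g}
\|g_\eps-\Psi'(c_\eps)\|_{L^2(Q_T)}\leq C\sqrt\tau .
\end{equation}

Finally, we add \eqref{disc.cont} with $\varphi=c^{k-1}\cdot\psi$ to \eqref{step}. For $k\geq1$ and $\psi\in V_\eps$, this gives
\[
\int_\Omega(\rho^kc^k-\rho^{k-1}c^{k-1}+\eps\,\delta\mu^k)\cdot\psi=\tau\sum_i\int_\Omega(c_i^{k-1}\bm j^k+\bJ_i^k)\cdot\nabla\psi_i .
\]
We sum over $k$ and include the initial step. Recall that $\|\eps\mu_\eps\|_2\leq C\sqrt\eps$ and that $\rho_\eps\vel_\eps$ is bounded in $L^\infty(0,T;L^q(\Omega))$. For every fixed scalar polynomial $\psi$, we obtain
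\begin{equation}\label{app.c}
\int_\Omega(\bar\rho_\eps c_{\eps,i})(t)\psi-\int_\Omega\rho^\ini c_i^\ini\psi-\int_0^t\!\!\int_\Omega(\rho_\eps c_{\eps,i}\vel_\eps+\bJ_{\eps,i})\cdot\nabla\psi\to0
\end{equation}
as $\eps\to0$, uniformly in $t$.\medskip

\paragraph{\bf Passing to the limit $\eps\to0$.}
All limits are taken along a subsequence.\smallskip

\emph{Step 1: The mass fractions.} We adapt an argument from~\cite{AF08}. By \eqref{disc.cont}, \eqref{app.c}, and the Arzel\`a--Ascoli theorem, the functions $\rho_\eps$, $\bar\rho_\eps$, and $\bar\rho_\eps c_\eps$ converge weakly in $L^\gamma(\Omega)$, uniformly in time, to weakly continuous limits. The first two have the same limit $\rho$. Since $L^\gamma(\Omega)$ embeds compactly into $H^1(\Omega)'$, all three converge strongly in $L^2(0,T;H^1(\Omega)')$. Let $c$ be the weak limit of $c_\eps$ in $L^2(0,T;H^1(\Omega))$. Then $c\in L^\infty(0,T;H^1(\Omega;\Sigma))$, and $c\cdot(c_\eps-c)\wto0$ in $L^2(0,T;H^1(\Omega))$. Consequently,
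\[
\int_{Q_T}\bar\rho_\eps|c_\eps-c|^2=\int_{Q_T}\bar\rho_\eps c_\eps\cdot(c_\eps-c)-\int_{Q_T}\bar\rho_\eps\,c\cdot(c_\eps-c)\to0 .
\]
Together with \eqref{est.h}, this implies
\[
\int_{Q_T}|\nabla(c_\eps-c)|^2=-\int_{Q_T}h_\eps\cdot\sqrt{\bar\rho_\eps}\,(c_\eps-c)-\int_{Q_T}\nabla c:\nabla(c_\eps-c)\to0 .
\]
By \eqref{poinc} and \eqref{est.c}, we conclude that
\begin{equation}\label{cnv.c}
c_\eps\to c\quad\mbox{in }L^r(0,T;H^1(\Omega))\mbox{ for all }r<\infty,\mbox{ and a.e.\ in }Q_T .
\end{equation}
In particular, the limit of $\bar\rho_\eps c_\eps$ is $\rho c$. The bounds \eqref{est.c} and the Neumann condition carry over to $c$.\smallskip

\emph{Step 2: Density and momentum.} The tensors $\bK(c_\eps)$ converge in $L^1(Q_T)$ by \eqref{cnv.c}, and they are bounded in $L^q(Q_T)$ by \eqref{est.c}. Since $q>6/5$, we get $\bL_\eps\to\bK(c)$ in $L^{6/5}(Q_T)$. Proposition~\ref{prop.compact} now applies to \eqref{app.v}. It yields $\rho_\eps\to\rho$ in $L^1(Q_T)$, a weak limit $\vel$ of $\vel_\eps$, the convergence $\rho_\eps\vel_\eps\to\rho\vel$ in $C_w([0,T];L^q(\Omega))$, and item (1) of Definition~\ref{def.weak}.

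We also need the strong convergence of $\bar\rho_\eps$. By approximation, $\rho_\eps$ satisfies \eqref{renorm} with $B(s)=\sqrt{1+s^2}$. As $|sB'(s)-B(s)|\leq1$, integration over $\Omega\times(t_k,t)$ gives
\[
\Big|\int_\Omega B(\rho_\eps(t))-\int_\Omega B(\bar\rho_\eps(t))\Big|\leq C\sqrt\tau .
\]
Hence the nonnegative functions $B(\bar\rho_\eps)-B(\rho)-B'(\rho)(\bar\rho_\eps-\rho)$ tend to zero in $L^1(Q_T)$. Since $B$ is strictly convex, $\bar\rho_\eps\to\rho$ a.e.\ in $Q_T$, and thus in $L^1(Q_T)$. In particular, \eqref{est.h} passes to the limit.\smallskip

\emph{Step 3: Chemical potentials and fluxes.} By \eqref{est.mu},
\[
\sigma_{\eps,ij}^2\mu_{\eps,ij}\wto y_{ij}\quad\mbox{in }L^{3/2}(0,T;L^2(\Omega)),\qquad
\sqrt{\sigma_{\eps,ij}}\nabla\mu_{\eps,ij}\wto X_{ij}\quad\mbox{in }L^2(Q_T).
\]
On $\{\sigma_{ij}>0\}$, we set $\tilde\mu_{ij}=y_{ij}/\sigma_{ij}^2$ and $G_{ij}=X_{ij}/\sqrt{\sigma_{ij}}$; elsewhere, we set both equal to zero. They are antisymmetric in $i$ and $j$. For distinct $i,j,l$, we multiply the identity $\mu_{\eps,ij}+\mu_{\eps,jl}+\mu_{\eps,li}=0$ and its gradient by $(\sigma_{\eps,ij}\sigma_{\eps,jl}\sigma_{\eps,li})^2$ and pass to the limit. This shows that
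\[
\tilde\mu_{ij}+\tilde\mu_{jl}+\tilde\mu_{li}=0,\qquad G_{ij}+G_{jl}+G_{li}=0\qquad\mbox{a.e.\ in }\{c_ic_jc_l>0\}.
\]
At each point, let $l$ be the first index with $c_l>0$. Set $\mu_l=0$, $\Xi_l=0$, and $\mu_i=\tilde\mu_{il}$, $\Xi_i=G_{il}$ for $i\neq l$. Then $\mu_{ij}=\tilde\mu_{ij}$ and $\Xi_i-\Xi_j=G_{ij}$ a.e.\ in $\{\sigma_{ij}>0\}$.

By \eqref{cnv.c}, $\nabla\sigma_{\eps,ij}\to\nabla\sigma_{ij}$ in $L^3(0,T;L^2(\Omega))$. We can thus pass to the limit in
\[
\nabla(\sigma_{\eps,ij}^3\mu_{\eps,ij})=3\,(\sigma_{\eps,ij}^2\mu_{\eps,ij})\,\nabla\sigma_{\eps,ij}+\sigma_{\eps,ij}^{5/2}\,\big(\sqrt{\sigma_{\eps,ij}}\nabla\mu_{\eps,ij}\big)
\]
and find $\nabla(\sigma_{ij}y_{ij})=3y_{ij}\nabla\sigma_{ij}+\sigma_{ij}^{5/2}X_{ij}$. This is \eqref{weak.G}, because $\nabla\sigma_{ij}=0$ a.e.\ in $\{\sigma_{ij}=0\}$. Likewise,
\[
\bJ_{\eps,i}\wto-\sum_{j\neq i}b_{ij}(c)\sqrt{\sigma_{ij}}X_{ij}=-\sum_{j\neq i}b_{ij}(c)\sigma_{ij}G_{ij}=:\bJ_i\qquad\mbox{in }L^2(Q_T).
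\]
Now \eqref{app.c} gives \eqref{weak.c} for polynomials, and by density for all $\psi\in C^1(\overline\Omega)$.

Next, we multiply \eqref{S2} by $\sigma_{\eps,ij}^2$:
\begin{equation}\label{app.mu}
\bar\rho_\eps\,\sigma_{\eps,ij}^2z_{\eps,ij}=\sigma_{\eps,ij}^2(-\kappa_i\Delta c_{\eps,i}+\kappa_j\Delta c_{\eps,j}).
\end{equation}
The functions $\sigma_{\eps,ij}^2\log c_{\eps,i}$ are bounded and converge a.e. By \eqref{est.g}, $\sigma_{\eps,ij}^2z_{\eps,ij}$ therefore converges weakly in $L^{3/2}(Q_T)$ to $y_{ij}-\sigma_{ij}^2(\pa_iF(c)-\pa_jF(c))$. By Egorov's theorem, there are sets with arbitrarily small complement in $Q_T$ on which $\rho$ is bounded and $\bar\rho_\eps\to\rho$ uniformly. On each of them, both sides of \eqref{app.mu} converge weakly in $L^1$. Dividing the limit by $\sigma_{ij}^2$, we obtain \eqref{eq.mu} a.e.\ in $\{\sigma_{ij}>0\}$.\smallskip

\emph{Step 4: Energy inequality and initial conditions.} As in~\cite{PTZ26}, we use the dual form of the dissipation. For every $\xi\in L^\infty(Q_T;(\R^3)^n)$,
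\[
M(c_\eps)\nabla\mu_\eps:\nabla\mu_\eps\geq-2\bJ_\eps:\xi-M(c_\eps)\xi:\xi ,
\]
and the right-hand side converges weakly in $L^2(Q_T)$. Since $\bJ=-M(c)\Xi$, the choice $\xi=\Xi\,\mathbf 1_{\{|\Xi|\leq R\}}$ and the limit $R\to\infty$ give
\[
\liminf_{\eps\to0}\int_0^t\!\!\int_\Omega M(c_\eps)\nabla\mu_\eps:\nabla\mu_\eps\geq\int_0^t\!\!\int_\Omega M(c)\Xi:\Xi=\frac12\sum_{i\neq j}\int_0^t\!\!\int_\Omega b_{ij}(c)\sigma_{ij}|G_{ij}|^2 .
\]
For a.e.\ $t$, we have $c_\eps(t)\to c(t)$ in $H^1(\Omega)$, so that $\mathcal F_\eps(\bar\rho_\eps,c_\eps)(t)$ converges to the corresponding part of $E$. The remaining terms in \eqref{app.E} are nonnegative or weakly lower semicontinuous, and \eqref{weak.E} follows. The initial conditions hold because $\rho_\eps$ and $\rho_\eps\vel_\eps$ converge in $C_w$ and because of \eqref{weak.c}. Theorem~\ref{thm.ex} is proved.\qed

\appendix

\section{Proof of Proposition~\ref{prop.step}}\label{app.step}

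\emph{Step 1: The mass fractions as a function of the chemical potentials.}
Let $\ell_i(s)=\theta_i^\eps\log s+Ls$ for $s>0$, and let $\xi\in L^\infty(\Omega;\R^n)$. We show that there is a unique $c$ as in \eqref{S1} such that
\begin{equation}\label{ell}
-\kappa_i\Delta c_i+\rho\big(\ell_i(c_i)-\xi_i\big)\quad\mbox{does not depend on }i .
\end{equation}

Set $\Lambda_0=\max_i|\ell_i(1/n)|$. For $\Lambda>\Lambda_0$, define $s_i\in(0,1/n)$ by $\ell_i(s_i)=-\Lambda$. Let $\tilde\ell_i$ coincide with $\ell_i$ on $[s_i,\infty)$ and be affine with slope $L$ on $(-\infty,s_i]$. This function is Lipschitz continuous with $\tilde\ell_i'\geq L$. If $U_i$ denotes a primitive, then
\[
\sum_i\int_\Omega\Big(\frac{\kappa_i}2|\nabla c_i|^2+\rho\big(U_i(c_i)-\xi_ic_i\big)\Big)
\]
is strictly convex and, by \eqref{poinc}, coercive on $\{c\in H^1(\Omega;\R^n):\sum_ic_i=1\}$. Let $c$ be its minimizer, and write $\tilde\ell_i=\tilde\ell_i(c_i)$. For arbitrary $\phi\in H^1(\Omega;\R^n)$, the variation with components $\sum_ja_{ij}(\phi_i-\phi_j)$ is admissible. Since $\sum_i\nabla c_i=0$, it gives
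\begin{equation}\label{EL}
\sum_i\int_\Omega\nabla c_i\cdot\nabla\phi_i+\frac12\sum_{i\neq j}a_{ij}\int_\Omega\rho\,(\tilde\ell_i-\tilde\ell_j-\xi_i+\xi_j)(\phi_i-\phi_j)=0 .
\end{equation}

We choose $\phi_i=\min\{\tilde\ell_i+\Lambda,0\}$. The first sum then equals $L^{-1}\|\nabla\phi\|_2^2$, and all products $(\tilde\ell_i-\tilde\ell_j)(\phi_i-\phi_j)$ are nonnegative. At a point where $\phi\neq0$, take $i$ with minimal $\tilde\ell_i$ and $j$ with $c_j\geq1/n$. Then $\phi_j=0$, $|\phi_i|=\max_l|\phi_l|$, and $\tilde\ell_j-\tilde\ell_i\geq\Lambda-\Lambda_0$. Hence \eqref{EL} implies
\[
L^{-1}\|\nabla\phi\|_2^2+\Big((\Lambda-\Lambda_0)\min_{i\neq j}a_{ij}-C\|\xi\|_\infty\Big)\int_\Omega\rho\max_l|\phi_l|\leq0 .
\]
For $\Lambda=\Lambda_0+C'(1+\|\xi\|_\infty)$ with a large $C'$ that is independent of $\rho$, we conclude that $\nabla\phi=0$ and $\rho\phi=0$. Thus $\phi=0$, which means $c_i\geq s_i$. In particular, $c$ takes values in $\Sigma$, and the truncation is not active.

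Now \eqref{EL} is the weak form of the Neumann problem
\[
-\Delta c_i=\rho\sum_ja_{ij}\big(\xi_i-\ell_i(c_i)-\xi_j+\ell_j(c_j)\big).
\]
This implies \eqref{ell}. By elliptic regularity, $c$ is bounded in $W^{2,\beta}(\Omega)$ in terms of $\|\xi\|_\infty$ and $\|\rho\|_\beta$. If $c$ and $\hat c$ solve \eqref{ell} for $\xi$ and $\hat\xi$, respectively, then testing with $c-\hat c$ gives
\[
\sum_i\kappa_i\|\nabla(c_i-\hat c_i)\|_2^2+L\int_\Omega\rho|c-\hat c|^2\leq\int_\Omega\rho\,(\xi-\hat\xi)\cdot(c-\hat c).
\]
So $c$ is unique, and the map $\xi\mapsto c$ is continuous from $L^\infty(\Omega)$ to $H^1(\Omega)$.\smallskip

\emph{Step 2: The equation for the chemical potentials.}
For $\mu\in V_\eps$, let $c[\mu]$ solve \eqref{ell} with $\xi=\mu-\Psi'(c^-)+Lc^-$. Then \eqref{S1}--\eqref{S2} hold, and so do the bounds stated in the proposition. With $c=c[\mu]$, the left-hand side of \eqref{step} defines a continuous map $\Phi:V_\eps\to V_\eps'$. Since $c[\mu]$ takes values in $\Sigma$ and $M$ is positive semidefinite,
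\[
\langle\Phi(\mu),\mu\rangle\geq\eps\|\mu\|_2^2-C\|\mu\|_\infty ,
\]
where $C$ does not depend on $\mu$. The right-hand side is positive on large spheres of the finite-dimensional space $V_\eps$. By Brouwer's theorem, $\Phi$ has a zero.\qed

\section{Auxiliary results}\label{app.aux}

The following compactness result is that of Lions and Feireisl~\cite{Lio98,Fei01,FNP01}, with an additional stress $\bL_\eps$ as in~\cite{AF08}. We go through their argument to show that convergence of $\bL_\eps$ in $L^{6/5}(Q_T)$ is sufficient.

\begin{prop}\label{prop.compact}
Let $(\rho_\eps,\vel_\eps)$ have the regularity stated in Theorem~\ref{thm.NS} on $[0,T]$, be renormalized solutions of \eqref{eq.rho}, and satisfy the momentum equation in \eqref{app.v} with some tensors $\bL_\eps$. Assume that
\[
\sup_{t}\mathcal H_\eps(\rho_\eps,\rho_\eps\vel_\eps)+\|\nabla\vel_\eps\|_{L^2(Q_T)}\leq C,
\]
that $\rho_\eps(0)$ converges in $L^\gamma(\Omega)$, and that $\bL_\eps\to\bL$ in $L^{6/5}(Q_T)$. Then, along a subsequence, $\vel_\eps\wto\vel$ in $L^2(0,T;H_0^1(\Omega))$ and
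\[
\rho_\eps\to\rho\ \mbox{ in }C_w([0,T];L^\gamma(\Omega))\mbox{ and in }L^1(Q_T),\qquad\rho_\eps\vel_\eps\to\rho\vel\ \mbox{ in }C_w([0,T];L^q(\Omega)).
\]
The limit is a renormalized solution of \eqref{eq.rho} and satisfies \eqref{eq.v} in $\mathcal D'(Q_T)$, with $\bL$ in place of $\bK(c)$.
\end{prop}

\begin{proof}
Functions are extended by zero outside $\Omega$, and a bar denotes a weak limit. Let $\cA=\nabla\Delta^{-1}$ and $\cR=\nabla^2\Delta^{-1}$ on $\R^3$. Let $T_k(s)=kT_1(s/k)$, $k\in\mathbb N$, where $T_1$ is smooth and concave, $T_1(s)=s$ for $s\leq1$, and $T_1(s)=2$ for $s\geq3$. We use two known facts.
\begin{itemize}
\item[(F1)] If $u_\eps\wto u$ in $L^{r_1}(\R^3)$ and $\mom_\eps\wto\mom$ in $L^{r_2}(\R^3;\R^3)$, where $r_1,r_2<\infty$ and $1/r_1+1/r_2=1/r<1$, then $u_\eps\cR[\mom_\eps]-\cR[u_\eps]\mom_\eps\wto u\cR[\mom]-\cR[u]\mom$ in $L^r(\R^3)$; see \cite[Section~3]{FNP01}.
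\item[(F2)] Let renormalized solutions of \eqref{eq.rho} converge weakly-$*$ in $L^\infty(0,T;L^\gamma(\Omega))\times L^2(0,T;H^1_0(\Omega))$. If $\sup_k\limsup_\eps\|T_k(\rho_\eps)-T_k(\rho)\|_{L^r(Q_T)}<\infty$ for some $r>2$, then the limit is a renormalized solution; see \cite{Fei01} and \cite[Chapter~6]{Fei04}.
\end{itemize}

\emph{Step 1: Weak limits.} The equations and the Arzel\`a--Ascoli theorem give the convergence of $\rho_\eps$, $T_k(\rho_\eps)$, and $\rho_\eps\vel_\eps$ in $C_w$. Since $\gamma,q>6/5$, it is strong in $L^2(0,T;H^{-1}(\Omega))$. Hence the limits of $\rho_\eps\vel_\eps$, $T_k(\rho_\eps)\vel_\eps$, and $\rho_\eps\vel_\eps\otimes\vel_\eps$ are $\rho\vel$, $\overline{T_k(\rho)}\vel$, and $\rho\vel\otimes\vel$.\smallskip

\emph{Step 2: Pressure estimate.} Let $B$ be as in \eqref{renorm} with $B(0)=0$, and let $\psi\in C_c^\infty(Q_T)$. Write $B_\eps=B(\rho_\eps)$ and $\tilde B_\eps=\rho_\eps B'(\rho_\eps)-B(\rho_\eps)$. After mollification, as in \cite[Section~4]{FNP01}, $\psi\cA[B_\eps]$ is an admissible test function in \eqref{app.v}. By \eqref{renorm}, we obtain
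\begin{equation}\label{EVF}
\begin{aligned}
\int_{Q_T}\psi\big(P_\eps(\rho_\eps)B_\eps&-\bS(\vel_\eps):\cR[B_\eps]\big)
=\int_{Q_T}\vel_\eps\cdot\big(B_\eps\cR[\psi\rho_\eps\vel_\eps]-\cR[B_\eps]\psi\rho_\eps\vel_\eps\big)\\
&+\int_{Q_T}\psi\rho_\eps\vel_\eps\cdot\cA[\tilde B_\eps\Div\vel_\eps]-\int_{Q_T}\psi\,\bL_\eps:\cR[B_\eps]\\
&-\int_{Q_T}\Big(\pa_t\psi\,\rho_\eps\vel_\eps+\big(\rho_\eps\vel_\eps\otimes\vel_\eps+P_\eps(\rho_\eps)\bI-\bS(\vel_\eps)+\bL_\eps\big)\nabla\psi\Big)\cdot\cA[B_\eps].
\end{aligned}
\end{equation}
Take $B(s)=(1+T_k(s))^\alpha-1$ with $\alpha>0$. Then $B_\eps$ and $\tilde B_\eps$ are bounded in $L^\infty(0,T;L^{\gamma/\alpha}(\Omega))$, uniformly in $k$ and $\eps$. Moreover, $\rho_\eps\vel_\eps$ is bounded in $L^2(0,T;L^{6\gamma/(6+\gamma)}(\Omega))$, and $6\gamma/(6+\gamma)>6/5$. If $\alpha$ is small, the Calder\'on--Zygmund and Sobolev inequalities therefore bound the viscous term and the whole right-hand side. For the term with $\bL_\eps:\cR[B_\eps]$, it suffices that $\gamma/\alpha\geq6$. Letting $k\to\infty$, we find that $P_\eps(\rho_\eps)\rho_\eps^\alpha$ is bounded in $L^1_{\rm loc}(Q_T)$. Hence $\eps\rho_\eps^\beta\to0$ and $\rho_\eps^\gamma\wto\overline{\rho^\gamma}$ in $L^r_{\rm loc}(Q_T)$ for some $r>1$. The limit solves the momentum equation with pressure $\overline{\rho^\gamma}$.\smallskip

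\emph{Step 3: Effective viscous flux.} Take $B=T_k$ in \eqref{EVF}. Testing the limit equation with $\psi\cA[\overline{T_k(\rho)}]$ gives the same identity, with $P_\eps(\rho_\eps)$, $B_\eps$, and $\tilde B_\eps\Div\vel_\eps$ replaced by their weak limits. Each term on the right-hand side of \eqref{EVF} converges to its counterpart:
\begin{itemize}
\item In the first term, (F1) applies at each time with some $r\in(6/5,q)$. The bracket thus converges strongly in $L^2(0,T;H^{-1}(\Omega))$.
\item In the second term, $\rho_\eps\vel_\eps$ converges strongly in $L^2(0,T;H^{-1}(\Omega))$, and the other factor converges weakly in $L^2(0,T;H_0^1(\Omega))$.
\item In the third term, $\bL_\eps$ converges strongly in $L^{6/5}(Q_T)$, and $\cR[B_\eps]$ converges weakly in $L^6(Q_T)$.
\item In the last term, $\cA[B_\eps]$ converges uniformly on $Q_T$.
\end{itemize}
After two integrations by parts, $\int\psi\,\bS(\vel_\eps):\cR[B_\eps]$ equals $(2\eta+\lambda)\int\psi B_\eps\Div\vel_\eps$ plus integrals of products of $\nabla\psi$, $\nabla\vel_\eps$, and $\cA[B_\eps]$, which converge as well. Therefore, a.e.\ in $Q_T$,
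\begin{equation}\label{EVF2}
\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}=(2\eta+\lambda)\Big(\overline{T_k(\rho)\Div\vel}-\overline{T_k(\rho)}\Div\vel\Big).
\end{equation}

\emph{Step 4: Strong convergence.} The left-hand side of \eqref{EVF2} is the sum of the weak limit of $(\rho_\eps^\gamma-\rho^\gamma)(T_k(\rho_\eps)-T_k(\rho))$ and of $(\overline{\rho^\gamma}-\rho^\gamma)(T_k(\rho)-\overline{T_k(\rho)})$. The latter is nonnegative by convexity, and the former dominates the weak limit of $|T_k(\rho_\eps)-T_k(\rho)|^{\gamma+1}$. Let $o_k=\lim_\eps\|T_k(\rho_\eps)-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}$. Integrating \eqref{EVF2} gives $o_k^{\gamma+1}\leq Co_k$. By (F2), the limit is a renormalized solution.

By approximation, \eqref{renorm} holds for $L_k(s)=s\int_1^sT_k(r)r^{-2}\,dr$, which satisfies $sL_k'-L_k=T_k$. We compare the resulting identities for $\rho_\eps$ and $\rho$, using the strong convergence of the initial densities. Since both sides of \eqref{EVF2} are nonnegative,
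\[
\int_\Omega\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)\leq\int_0^t\!\!\int_\Omega\big(T_k(\rho)-\overline{T_k(\rho)}\big)\Div\vel .
\]
The difference $T_k(\rho)-\overline{T_k(\rho)}$ is bounded in $L^{\gamma+1}(Q_T)$, and its norm in $L^1(Q_T)$ is at most $Ck^{1-\gamma}$. So the right-hand side vanishes as $k\to\infty$, and $\overline{\rho\log\rho}=\rho\log\rho$. Strict convexity yields $\rho_\eps\to\rho$ in $L^1(Q_T)$, and hence $\overline{\rho^\gamma}=\rho^\gamma$.
\end{proof}

\end{document}
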